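\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,url}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Open Question}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Disc}{Disc}
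\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\title[Critical orbits and dynamical irreducibility]
{Escaping critical orbits and dynamical irreducibility modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the primes in $[Q,2Q]$ modulo which every iterate of a
polynomial $f\in\QQ[X]$ is irreducible. We obtain a power saving,
with an exponent depending only on $\deg f$, when some infinite
critical orbit contributes to the discriminants of the iterates
modulo squares and all such orbits escape at a common place.
There may be any number of these orbits, with arbitrary algebraic
relations between them. This covers the whole class of M\'erai,
Ostafe and Shparlinski, and the larger class of Ostafe, Shparlinski
and Tran, for which a power saving has required the
$abc$-conjecture. It also covers $g+c$ for every $g$ of even degree
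and all but finitely many $c\in\QQ$. Finally, we give infinitely many
quadratic polynomials which are dynamically irreducible modulo no
prime, although each iterate is irreducible modulo a positive
proportion of the primes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Write $f^{(n)}$ for the $n$-fold composition of a polynomial $f$ with
itself, with $f^{(0)}=X$. One calls $f$ \emph{dynamically
irreducible}, or \emph{stable}, over a field if no $f^{(n)}$ factors
over that field. For $f\in\QQ[X]$ of degree $d\ge2$, let $P_f(Q)$ be
the number of primes $p\in[Q,2Q]$ modulo which $f$ reduces to a
dynamically irreducible polynomial of degree $d$.

Such primes can have positive density if $f$ is postcritically
finite, that is, if all its critical points are pre-periodic.
Otherwise they should be very rare,
see~\cite[Question~19.12]{BIJMST} and~\cite[Section~6]{Jon}.

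\begin{question}\label{q:fin}
If $f$ is not postcritically finite, does $P_f(Q)$ vanish for all
large $Q$?
\end{question}

Ferraguti~\cite{Fer} has proved that these primes have density zero
when the iterates have large Galois groups. M\'erai, Ostafe and
Shparlinski~\cite[Theorem~1.2]{MOS} have considered $f\in\Z[X]$ with
\begin{equation}\label{eq:MOSclass}
f'(X)=g(X)^2(aX+b),\qquad -b/a\ \text{not pre-periodic},
\end{equation}
and obtained
\[
P_f(Q)\le\frac{(\log\log\log\log Q)^{2+o(1)}}{\log\log\log Q}
\cdot\frac{Q}{\log Q}.
\]
The fourfold logarithm has been removed in~\cite{OS}.
K\"onig~\cite{Kon} has proved density zero, without a rate, when the
local degree at some critical point with infinite orbit has a prime
factor not dividing $d$. He conjectures density zero for every $f$
which is not postcritically finite.

To describe the work closest to ours, fix $\sigma\in[1/2,1)$ such that
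\begin{equation}\label{eq:sigma}
\text{no Dirichlet $L$-function vanishes for }
\operatorname{Re}s>\sigma.
\end{equation}
This has recently been established with $\sigma=7/8$ in~\cite{OAI},
and then with $\sigma=1/2$ by Alp\"oge, with Claude,
see~\cite[Theorem~1.1]{Banks}. Ostafe, Shparlinski and
Tran~\cite{OST} study the class $\mathscr P$ of $f\in\Z[X]$ for which
the non-pre-periodic roots of $f'$ of odd multiplicity all lie in the
forward orbit of one of them. It contains the
class~\eqref{eq:MOSclass}. From~\eqref{eq:sigma} they derive
\begin{equation}\label{eq:OSTlog}
P_f(Q)\ll Q(\log Q)^{-1-\log2/(5\log d)},\qquad f\in\mathscr P.
\end{equation}
If in addition $0$ is pre-periodic, or the $abc$-conjecture holds,
they show that
\begin{equation}\label{eq:power}
P_f(Q)\ll \frac{Q^{1-\kappa}}{\log Q}
\end{equation}
with $\kappa=(1-\sigma)\log2/\log(2d^3)$.

In each of these quantitative results a single orbit controls the
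discriminants of the iterates. Here we prove~\eqref{eq:power} for
polynomials with any number of critical orbits, with no condition on
the orbit of $0$ and without the $abc$-conjecture.

\subsection{Main results}

We say that $\xi,\eta\in\Qb$ \emph{merge} if
$f^{(n)}(\xi)=f^{(n)}(\eta)$ for some $n\ge0$. This is an equivalence
relation. A critical point $\gamma$ is \emph{essential} if it is not
pre-periodic and the number of roots of $f'$ merging with $\gamma$,
counted with multiplicity and including $\gamma$, is odd. A point
\emph{escapes} at a place $v$ of $\Qb$, archimedean or not, if its
orbit is unbounded with respect to $|\cdot|_v$. Every point which is
not pre-periodic escapes somewhere.

\begin{theorem}\label{thm:main}
Let $f\in\QQ[X]$ be of degree $d\ge2$. Assume that $f$ has an
essential critical point, and that there is a place of $\Qb$ at which
all its essential critical points escape. Then~\eqref{eq:power}
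holds with some $\kappa>0$ depending only on $d$.
\end{theorem}

The hypotheses hold for every $f\in\mathscr P$. They also hold in the
following two situations.

\begin{cor}\label{cor:shift}
Let $g\in\QQ[X]$ be any polynomial of even degree $d\ge2$. For all but
finitely many $c\in\QQ$, the polynomial $f=g+c$
satisfies~\eqref{eq:power} with $\kappa>0$ depending only on $d$.
\end{cor}

\begin{cor}\label{cor:int}
Let $f\in\Z[X]$ have an essential critical point. If each essential
critical point is an integer of $\QQ$ or of an imaginary quadratic
field, then~\eqref{eq:power} holds with $\kappa>0$ depending only
on $d$.
\end{cor}

Integer critical points are discussed in~\cite[Section~5]{MOS} under
the $abc$-conjecture and growth assumptions. The same section asks
about odd degrees and irreducible derivatives, both of which are
allowed in Theorem~\ref{thm:main}.

When a single rational orbit can be isolated, we get an explicit
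exponent.

\begin{theorem}\label{thm:expl}
Let $f\in\QQ[X]$ be of degree $d\ge2$. Assume that either
\begin{enumerate}
\item[(i)] $f$ has an essential critical point, and there is
$\xi\in\QQ$ such that each essential critical point merges with a
point of the forward orbit of $\xi$; or
\item[(ii)] $f$ is a composition of quadratic polynomials over $\QQ$
and is not postcritically finite.
\end{enumerate}
Then~\eqref{eq:power} holds with
$\kappa=(1-\sigma)\log2/\log(2d^2)$.
\end{theorem}

Case~(i) includes $\mathscr P$, since the orbit in the definition of
that class is rational~\cite[Section~2.3]{OST}. In case~(ii) no common
place of escape is needed. For $d=2$ and $\sigma=1/2$ the bound is
$Q^{5/6}/\log Q$, compared with $Q^{7/8}/\log Q$ under the
$abc$-conjecture in~\cite[Corollary~1.6]{OST}.

The recent results on~\eqref{eq:sigma} enter only through
Lemma~\ref{lem:sieve}. Without them, both theorems still give
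$P_f(Q)\ll Q(\log Q)^{-1-\eta}$ with $\eta=\eta(d)>0$. In
Theorem~\ref{thm:expl} one can then take $\eta=\log2/(2\log d)$,
which already improves~\eqref{eq:OSTlog}.

The answer to Open Question~\ref{q:fin} is trivially positive if one
iterate is reducible modulo all large primes. We also answer it for
a family in which this does not happen.

\begin{theorem}\label{thm:fin}
Let $k\ge2$ be an integer, $c=2k^2-2$ and $f(X)=(X-c)^2+2c$. Then
$f$ satisfies~\eqref{eq:MOSclass}, and each $f^{(n)}$ is irreducible
modulo a set of primes of positive density. However, $f$ is not
dynamically irreducible modulo any prime.
\end{theorem}

As in~\cite{Jon,MOS,OST}, we detect dynamical irreducibility by
quadratic characters. The main task is to show that the first $N$
discriminants generate a group of rank $\gg N$ modulo squares. For
this we combine
\begin{itemize}
\item an auxiliary function at infinity, an idea which comes from the
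methods of Runge and Mahler (see~\cite[Section~9.6]{BG},
and~\cite{Lev} for Runge's method in higher dimensions);
\item a descent through subvarieties containing a given point of the
orbit;
\item a rank bound over function fields, uniform in the curve, which
uses the description of periodic curves by Medvedev and
Scanlon~\cite{MS}.
\end{itemize}

\section{Preliminaries}

\subsection{Notation and conventions}

Unless stated otherwise, constants implied by $O$ and $\ll$ may
depend on $f$ and on the fixed points and fields under discussion.
The absolute logarithmic Weil height is denoted by $h$. Each
$|\cdot|_v$ extends a standard absolute value of $\QQ$. Thus, for
$\theta\ne0$ in a number field $E$, the Liouville inequality reads
\begin{equation}\label{eq:Liou}
\bigl|\log|\theta|_v\bigr|\le[E:\QQ]\,h(\theta).
\end{equation}
For nonzero elements of a field $K$, we write $\rk_K$ for the
$\F_2$-dimension of their span in $K^*/K^{*2}$.

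If an iterate of $f$ is reducible over $\QQ$, then $P_f(Q)=0$ for
large $Q$. Hence \emph{in Sections~2--4 we assume that $f$ is
dynamically irreducible over $\QQ$ and not postcritically finite}.
The set $\cZ_j$ of roots of $f^{(j)}$ then has $d^j$ elements, and the
sets $\cZ_0,\cZ_1,\ldots$ are pairwise disjoint. In particular, $0$
is not periodic, and any orbit contains $0$ at most once. Let $f_d$
be the leading coefficient of $f$.

\subsection{Discriminants of iterates}

Given a decomposition $f=g_1\circ g_2\circ g_3$ over $\QQ$ with
$\deg g_2\ge2$, put
\begin{equation}\label{eq:Rn}
R_n=\prod_{g_2'(\gamma)=0}f^{(n-1)}\bigl(g_1(g_2(\gamma))\bigr)\in\QQ,
\qquad n\ge1,
\end{equation}
where the roots are taken with multiplicity. For the \emph{trivial}
decomposition $g_1=g_3=X$ we have
$R_n=\prod_{f'(\gamma)=0}f^{(n)}(\gamma)$. In that case the next lemma
is essentially~\cite[Corollary~3.3]{GNOS}.

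\begin{lemma}\label{lem:disc}
We have $R_n\ne0$ and $h(R_n)\ll d^n$. There are signs $s_n$, and
numbers $\varepsilon_n$ in a finite subset of $\QQ^*$, such that
\[
\left(\frac{\varepsilon_nR_n}{p}\right)=s_n,\qquad n\ge1,
\]
for all but finitely many primes $p$ modulo which $f$ is dynamically
irreducible.
\end{lemma}

\begin{proof}
The height bound follows from $h(f(x))\le d\,h(x)+O(1)$. Put
$H=f^{(n-1)}\circ g_1$. The chain rule gives
\[
\Disc(H\circ g_2)=\varepsilon\,\Disc(H)^{\deg g_2}R_n,
\]
where $\varepsilon$ lies in the group generated by $-1$, $\deg g_2$
and the leading coefficients of $g_1,g_2,g_3$. This group is finite
modulo squares. Whenever $f^{(n)}=H\circ g_2\circ g_3$ is irreducible,
so are $H$ and $H\circ g_2$. Over $\QQ$ this gives $R_n\ne0$. Over
$\F_p$ with $p$ odd it determines the Legendre symbols of both
discriminants: by the Stickelberger theorem, this symbol is
$(-1)^{e-1}$ for an irreducible polynomial of degree $e$.
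\end{proof}

\subsection{Character sums over primes}

The following reduction is in the spirit of~\cite{OST}. A smooth
weight keeps the error term linear in the logarithm of the conductor.

\begin{lemma}\label{lem:sieve}
Suppose that $\rk_\QQ(R_1,\ldots,R_N)\ge\alpha N-O(1)$ for some
decomposition of $f$ and some $\alpha>0$. Then~\eqref{eq:power} holds
with
\[
\kappa=(1-\sigma)\frac{\alpha\log2}{\alpha\log2+\log d}.
\]
Independently of~\eqref{eq:sigma}, we have
$P_f(Q)\ll Q(\log Q)^{-1-\alpha\log2/\log d}$.
\end{lemma}

\begin{proof}
Fix a smooth function $w\ge0$ supported in $[1/2,3]$, with $w\ge1$ on
$[1,2]$. For a nonsquare integer $a$ we have
\begin{equation}\label{eq:char}
\sum_p\left(\frac ap\right)w(p/Q)\log p\ll Q^\sigma\log(2|a|).
\end{equation}
Indeed, apply the explicit formula~\cite[Chapter~5]{IK} to the
character of $\QQ(\sqrt a)$, whose conductor $q$ is at most $4|a|$.
Its $L$-function has $O(\log(q(|t|+2)))$ nontrivial zeros with
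imaginary part in $[t,t+1]$, and the Mellin transform of $w$ decays
rapidly. By~\eqref{eq:sigma}, the zeros contribute
$O(Q^\sigma\log q)$. Higher prime powers contribute $O(Q^{1/2})$, and
primes dividing $2a$ contribute $O(\log(2|a|))$.

By Lemma~\ref{lem:disc}, there are $\rho\ge\alpha N-O(1)$ integers
$a_1,\ldots,a_\rho$, independent modulo squares and with
$\sum_i\log(2|a_i|)\ll d^N$, whose Legendre symbols take prescribed
values $e_i=\pm1$ at all primes counted by $P_f(Q)$ for large $Q$.
Expanding the product and using~\eqref{eq:char}, we get
\[
P_f(Q)\log Q\le\sum_pw(p/Q)\log p\prod_{i=1}^\rho
\frac12\left(1+e_i\left(\frac{a_i}p\right)\right)
\ll2^{-\alpha N}Q+d^NQ^\sigma.
\]
Choosing $N$ with $(2^\alpha d)^N\asymp Q^{1-\sigma}$ gives the first
claim.

For the second, choose $N$ with $d^N\asymp\log Q$ and
$q=4|a_1\cdots a_\rho|\le Q^{1/2}$. The primes in question lie in
$2^{-\rho}\varphi(q)$ reduced residue classes modulo $q$, and we apply
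the Brun--Titchmarsh inequality to each class.
\end{proof}

\subsection{Orbits and expansions at infinity}

For each place $v$ of $\QQ$ there is $B_v\ge1$, equal to $1$ for
almost all $v$, such that every $x$ with $|x|_v>B_v$ escapes, whichever
extension of $v$ to $\Qb$ is used. Moreover, $B_v$ can be chosen so
that $|f(x)|_v>|x|_v$ for these $x$. By the Northcott theorem, a point
which escapes nowhere is pre-periodic. If $\xi$ escapes at $v$, then
for large $n$
\begin{equation}\label{eq:growth}
\log|f^{(n)}(\xi)|_v\asymp h\bigl(f^{(n)}(\xi)\bigr)\asymp d^n.
\end{equation}
It also follows that there is an integer $B\ge1$ such that, for every
$\zeta\in\bigcup_j\cZ_j$, the number $B\zeta$ is an algebraic integer
and all complex conjugates of $\zeta$ have modulus at most $B$.

For $j\ge1$ put
\begin{equation}\label{eq:phi}
\phi_j(Z)=\prod_{\zeta\in\cZ_j}(1-\zeta Z)
=f_d^{-(d^j-1)/(d-1)}Z^{d^j}f^{(j)}(1/Z)\in\QQ[Z].
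\end{equation}
If a polynomial $u$ has constant term $1$, then $\sqrt u$ denotes its
formal square root with constant term $1$.

\begin{lemma}\label{lem:series}
Let $u\in\QQ[Z_1,\ldots,Z_r]$ be a product of $D$ factors
$1-\zeta Z_t$ with $\zeta\in\bigcup_j\cZ_j$. The coefficients of the
terms of degree $m$ in $\sqrt u$ lie in $(4B)^{-m}\Z$ and have
absolute value at most $2^D(4B)^m$ at every place.
\end{lemma}

\begin{proof}
The coefficients are rational, and $4^i\binom{1/2}{i}\in\Z$. This
gives the denominators, and hence the bound at finite places. At the
real place we use $|\binom{1/2}{i}|\le1$ and compare with
$(1-BZ)^{-D}$, whose $m$-th coefficient is at most $2^{D+m}B^m$.
\end{proof}

\subsection{Periodic curves}

Let $F(X,Y)=(f(X),f(Y))$. As $f$ is not postcritically finite, none of
its iterates is conjugate to a power map or to plus or minus a
Chebyshev polynomial. We need two known results about such
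polynomials.
\begin{itemize}
\item An irreducible complex plane curve which is periodic under $F$,
and is not a horizontal or vertical line, has the form $Y=g(X)$ or
$X=g(Y)$, where $g$ is a nonconstant polynomial commuting with an
iterate of $f$, see~\cite[Theorem~6.24]{MS} and also~\cite{Pak}.
\item A polynomial of degree at least $2$ commuting with an iterate
of $f$ has a common iterate with $f$, see~\cite{Ritt}.
\end{itemize}

\begin{lemma}\label{lem:diag}
If an irreducible curve, other than a horizontal or vertical line, is
periodic under $F$ and contains $(0,0)$, then it is the diagonal.
\end{lemma}

\begin{proof}
The curve is a graph as above, where $g(0)=0$ and $g$ commutes with
some $f^{(q)}$, $q\ge1$. If $\deg g\ge2$, then a common iterate of $f$
and $g$ fixes $0$. If $g=\lambda X$ with $\lambda\ne1$, then
$f^{(q)}(0)=\lambda f^{(q)}(0)$. Both cases are impossible since $0$
is not periodic.
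\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Throughout this section we write
\[
U_j(X_1,\ldots,X_r)=\prod_{t=1}^rf^{(j)}(X_t).
\]

\subsection{Squares in function fields}

\begin{lemma}\label{lem:FF}
There are constants $\beta=\beta(r)>0$ and $C=C(f,r)$ with the
following property. Let $\cC$ be a smooth irreducible projective
complex curve of genus at most $\Delta$. Let
$X_1,\ldots,X_r\in\CC(\cC)$ have degrees at most $\Delta$ and not all
be constant. Assume that for each $j\ge0$ the functions
$f^{(j)}(X_1),\ldots,f^{(j)}(X_r)$ are nonzero and pairwise distinct.
Then for all $k\ge1$,
\[
\rk_{\CC(\cC)}(U_1,\ldots,U_k)\ge\beta(k-\log_2\Delta)-C.
\]
\end{lemma}

\begin{proof}
Let $\cC^\circ$ be the set of points at which all $X_t$ are finite.
Call $j$ \emph{good} if $\ord_wU_j$ is odd for some $w\in\cC^\circ$,
and \emph{bad} otherwise. The sets $\cZ_j$ are disjoint, so each row
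of the matrix
\[
(\ord_wU_j\bmod2)_{w\in\cC^\circ,\ 1\le j\le k}
\]
has at most $r$ nonzero entries. A maximal independent set of rows
has a nonzero entry in every good column. Hence the rank in question
is at least $1/r$ times the number of good $j\le k$.

Fix sets $\cI_1,\ldots,\cI_r$, each consisting of $12r^3$ positive
integers, such that
\[
\min\cI_{\mu+1}\ge2\max\cI_\mu+5r,
\]
and put $J=\max\cI_r$. It is enough to bound, in terms of $f$ and $r$,
the number of integers $\ell$ such that
\begin{equation}\label{eq:badrun}
d^\ell\ge2(r+4)\Delta\qquad\text{and}\qquad
\ell+1,\ldots,\ell+J\ \text{are all bad}.
\end{equation}

\emph{Common zeros.} We may assume that $X_1$ has the largest degree,
say $\delta\ge1$. Let $\cE$ consist of the ramification points of $X_1$
and the poles of all $X_t$. By the Riemann--Hurwitz formula,
$\#\cE\le(r+4)\Delta$. Take $\ell$ as in~\eqref{eq:badrun} and
$1\le i\le J$. At least half of $\cZ_{\ell+i}$ lies outside
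$X_1(\cE)$, so $f^{(\ell+i)}(X_1)$ has at least $\delta d^{\ell+i}/2$
simple zeros in $\cC^\circ$. Since $\ell+i$ is bad, each of them is a
zero of another factor of $U_{\ell+i}$. This is impossible if $r=1$.
If $r\ge2$, there is $t(i)\ge2$ such that $f^{(\ell+i)}(X_1)$ and
$f^{(\ell+i)}(X_{t(i)})$ have at least $\delta d^{\ell+i}/(2r)$
distinct common zeros.

On each $\cI_\mu$, some value of $t(i)$ occurs at least $12r^2$ times.
There are only $r-1$ possible values, so the same value $t$ does this
on two sets $\cI_\mu$ and $\cI_\nu$ with $\mu<\nu$.

\emph{A curve of bounded degree.} Let
$\Gamma\subset\mathbb P^1\times\mathbb P^1$ be the image of $\cC$
under $(f^{(\ell)}(X_1),f^{(\ell)}(X_t))$, and let $e$ be the degree
of $\cC\to\Gamma$. The function $X_t$ is nonconstant, since the
nonzero function $f^{(\ell+i)}(X_t)$ has zeros when $t(i)=t$. Thus the
two projections of $\Gamma$ have degrees $a=\delta d^\ell/e$ and $b$,
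with $1\le b\le a$. Let $m_P$ be the multiplicity of $\Gamma$ at a
point $P$. At most $em_P$ points of $\cC$ lie over $P$, and the
multiplicities on a vertical line add up to at most $a$. So whenever
$t(i)=t$,
\begin{equation}\label{eq:mult}
\frac{ad^i}{2r}\le\sum_{P\in\cZ_i\times\cZ_i}m_P\le ad^i.
\end{equation}
By the Cauchy inequality,
$\sum_{P\in\cZ_i\times\cZ_i}m_P^2\ge a^2/(4r^2)$ for such $i$. On the
other hand, the genus formula gives
\[
\sum_Pm_P(m_P-1)\le2(a-1)(b-1)\le2a^2.
\]
The sets $\cZ_i\times\cZ_i$ are disjoint. Summing over $i\in\cI_\mu$
with $t(i)=t$ and writing $i_0=\max\cI_\mu$, we obtain
$3a^2\le2a^2+2ad^{i_0}$. Therefore $b\le a\le2d^{i_0}$.

\emph{Finitely many curves.} Take $i\in\cI_\nu$ with $t(i)=t$. Since
$m_P\le a$, it follows from~\eqref{eq:mult} that $\Gamma$ contains at
least $d^i/(2r)>8d^{2i_0}$ points of $\cZ_i\times\cZ_i$. Two distinct
irreducible curves whose projections have degrees at most $2d^{i_0}$
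meet in at most $8d^{2i_0}$ points. So these points determine
$\Gamma$, which therefore belongs to a finite set $\cG$ depending only
on $f$ and $r$.

Suppose that more than $r\,\#\cG$ integers satisfy~\eqref{eq:badrun}.
Then two of them, $\ell<\ell'$, give the same pair $(t,\Gamma)$, and
so $F^{(\ell'-\ell)}(\Gamma)=\Gamma$. With $i$ as above, the periodic
curve $F^{(i)}(\Gamma)$ contains $(0,0)$. By Lemma~\ref{lem:diag} it
is the diagonal. Thus $f^{(\ell+i)}(X_1)=f^{(\ell+i)}(X_t)$, contrary
to our assumption.
\end{proof}

\subsection{Squares in orbits: setting up the descent}

\begin{prop}\label{prop:rank}
Let $\xi_1,\ldots,\xi_r$, $r\ge1$, be elements of a number field $K$
whose orbits avoid $0$. Assume that no two of them merge and that all
of them escape at a place $v$. Then, with
$\xi=(\xi_1,\ldots,\xi_r)$,
\[
\rk_K\bigl(U_1(\xi),\ldots,U_N(\xi)\bigr)\ge\alpha N-O(1),
\]
where $\alpha>0$ depends only on $d$ and $r$.
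\end{prop}

The proof occupies this subsection and the next three. Let $n$ be
large, and put
\[
\rho=\rk_K\bigl(U_1(\xi),\ldots,U_{2n}(\xi)\bigr),\qquad
z_t=1/f^{(n)}(\xi_t),\qquad \bz=(z_1,\ldots,z_r).
\]
By~\eqref{eq:growth}, there are $c_1,c_2>0$ independent of $n$ such
that
\begin{equation}\label{eq:z}
4Br\max_t|z_t|_v\le\exp(-c_1d^n)\le\frac12,\qquad
\sum_th(z_t)\le c_2d^n.
\end{equation}
Put $\Delta_0=C_02^\rho$, where the integer $C_0$ is sufficiently
large in terms of $f$, $K$, $\xi$ and $v$. In expressions
$\Delta^{O(1)}$ and $O(\log\Delta)$, \emph{the implied constants
depend only on $d$ and $r$}. Since we always have $\Delta\ge C_0$, all
other constants can be absorbed into $\Delta$. To prove the
proposition it suffices to show that
\begin{equation}\label{eq:goal}
d^n\le\Delta_0^{O(1)}.
\end{equation}

A polynomial over $K$ in at most $r+1$ variables has \emph{size} at
most $\Delta$ if its total degree and the heights of its coefficients
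are at most $\Delta$. Starting from $\Delta^{O(1)}$ polynomials of
size $\Delta^{O(1)}$, each of the following again has size
$\Delta^{O(1)}$: their sum or product, a determinant having them as
entries, the result of one substitution, and the remainder on
division by one of them which is monic in some variable. This follows
from the triangle inequality at each place.

Let $\bZ=(Z_1,\ldots,Z_r)$ and $0\le s\le r$. An
\emph{$(s,\Delta)$-system} consists of
\begin{itemize}
\item coordinates $T_1,\ldots,T_r$, obtained from $\bZ$ by a matrix in
$\mathrm{GL}_r(\Z)$ whose entries have modulus at most $\Delta$;
\item for $s<t\le r$, a polynomial $G_t\in K[T_1,\ldots,T_t]$ of size
at most $\Delta$ which is monic in $T_t$ and vanishes at $\bZ=\bz$.
\end{itemize}
Taking $T_t=Z_t$ gives an $(r,\Delta_0)$-system.

\begin{lemma}\label{lem:step}
Suppose that there is an $(s,\Delta)$-system with $s\ge1$ and an
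integer $\Delta\ge\Delta_0$. Then either $d^n\le\Delta^{O(1)}$, or
there is an $(s-1,\Delta^{O(1)})$-system.
\end{lemma}

After at most $r$ applications of Lemma~\ref{lem:step}, we have
either~\eqref{eq:goal} or a $(0,\Delta_0^{O(1)})$-system. In the
latter case the equations $G_1,\ldots,G_r$ bound, one after another,
the heights of $T_1(\bz),\ldots,T_r(\bz)$ by $\Delta_0^{O(1)}$. Hence
$h(z_1)\le\Delta_0^{O(1)}$, and~\eqref{eq:growth}
gives~\eqref{eq:goal} again. It remains to prove
Lemma~\ref{lem:step}.

\subsection{The auxiliary function}

The ring $\cA=K[\bZ]/(G_{s+1},\ldots,G_r)$ is a free module of rank at
most $\Delta^r$ over $K[T_1,\ldots,T_s]$. Let $W$ be an irreducible
component over $\Qb$, containing $\bz$, of the zero set of the $G_t$.
Then $\dim W=s$, and $(T_1,\ldots,T_s)\colon W\to\mathbb A^s$ is
finite and surjective.

Choose $\tau_2,\ldots,\tau_s\in\CC$ algebraically independent over
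$\Qb$. Take a component over $\CC$ of the section of $W$ by
$T_i=\tau_i$, $2\le i\le s$. It is a curve on which $T_1$ is
nonconstant, and its degree is at most $\Delta^r$ by the B\'ezout
theorem. Its smooth projective model $\cC$ thus has genus at most
$\Delta^{2r}$. The restriction map $\Qb[W]\to\CC(\cC)$ is injective,
because its image has transcendence degree $s$ over $\Qb$.

On $\cC$, the functions $X_t=1/Z_t$ have degrees at most $\Delta^r$
and are not all constant. For each $j$, the functions $f^{(j)}(X_t)$
take the distinct nonzero values $f^{(n+j)}(\xi_t)$ at $\bz$. They are
therefore distinct and nonzero on $W$, and hence on $\cC$. So
Lemma~\ref{lem:FF} applies, with $\Delta^{2r}$ in place of $\Delta$.

Put $u_j=\prod_t\phi_j(Z_t)$. By~\eqref{eq:phi},
\begin{equation}\label{eq:u}
u_j=f_d^{-r(d^j-1)/(d-1)}(Z_1\cdots Z_r)^{d^j}U_j(X_1,\ldots,X_r).
\end{equation}
Replacing the $U_j$ by the $u_j$ thus changes their rank in $\CC(\cC)$
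by at most one. We obtain an integer $k=O(\log\Delta)$ and a set
$\cJ\subseteq\{1,\ldots,k\}$ such that
\begin{equation}\label{eq:indep}
2^{\#\cJ}>\Delta^{2r},\qquad
(u_j)_{j\in\cJ}\ \text{are independent modulo squares in }\Qb(W).
\end{equation}
If $k>n$, then $d^n\le\Delta^{O(1)}$ and we are done. So assume that
$k\le n$.

Set $L=d^k$ and $M=\Delta L$, both of which are $\Delta^{O(1)}$. Write
$u_I=\prod_{j\in I}u_j$ and $\fm=(Z_1,\ldots,Z_r)$. We look for
polynomials $A_I\in K[T_1,\ldots,T_s]$ of degree less than $L$ in each
variable, and $H_t\in K[\bZ]$ of degree less than $M$, such that
\begin{equation}\label{eq:Theta}
\Theta=\sum_{I\subseteq\cJ}A_I\sqrt{u_I}-\sum_{t>s}H_tG_t
\in\fm^MK[[\bZ]].
\end{equation}
The $A_I$ have $2^{\#\cJ}L^s$ coefficients in total. Suitable $H_t$
exist exactly when the first sum vanishes in $\cA/\fm^M\cA$. This is a
quotient of $\cA/(T_1,\ldots,T_s)^M\cA$, so its dimension is at most
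\[
\Delta^rM^s\le\Delta^{2r}L^s<2^{\#\cJ}L^s.
\]
Hence there is a solution in which some $A_I$ is nonzero.

By Lemma~\ref{lem:series}, condition~\eqref{eq:Theta} is a homogeneous
linear system with $\Delta^{O(1)}$ equations and unknowns, whose
coefficients have height $\Delta^{O(1)}$. By Cramer's rule, its
solution space has a basis whose entries have height $\Delta^{O(1)}$.
We may therefore assume that all $A_I$ and $H_t$ have size
$\Delta^{O(1)}$, with some $A_I\ne0$.

\subsection{Vanishing at the orbit}

By Lemma~\ref{lem:series} and~\eqref{eq:z}, the series $\sqrt{u_j}$
converges absolutely at $\bz$ to an element $y_j$ of the completion
$K_v$, and $y_j^2=u_j(\bz)$. Let $E=K(y_j:j\in\cJ)\subset K_v$.
By~\eqref{eq:u}, the number $u_j(\bz)$ equals $U_{n+j}(\xi)$ times
powers of $f_d$ and of $z_1\cdots z_r$. Since $k\le n$, we get
\begin{equation}\label{eq:deg}
[E:K]\le2^{\rho+2}\le4\Delta/C_0.
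\end{equation}
The $G_t$ vanish at $\bz$, so the value of $\Theta$ at $\bz$ is
\[
\theta=\sum_{I\subseteq\cJ}A_I(\bz)\prod_{j\in I}y_j\in E.
\]

We have $\deg A_I\le rL$ and $\deg u_I\le2rL$. Estimating this
expression at each place of $E$ gives
\[
h(\theta)\le2rc_2Ld^n+\Delta^{O(1)}.
\]
The series $\Theta$ has no terms of degree less than $M$. It has at
most $r^m$ terms of degree $m$, and by Lemma~\ref{lem:series} their
coefficients are bounded at $v$ by $\exp(\Delta^{O(1)})(4B)^m$.
Thus~\eqref{eq:z} gives
\[
|\theta|_v\le\exp\bigl(-c_1\Delta Ld^n+\Delta^{O(1)}\bigr).
\]
By~\eqref{eq:deg}, if $C_0$ is large enough then
$2rc_2[E:\QQ]\le c_1\Delta/2$. If $\theta\ne0$, the last two bounds
and~\eqref{eq:Liou} now yield $d^n\le\Delta^{O(1)}$. So we may assume
that $\theta=0$.

\subsection{Elimination}

Let $\Psi\in K[\bZ]$ be the determinant of multiplication by
$\sum_IA_I\prod_{j\in I}Y_j$ on the free $K[\bZ]$-module
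\[
K[\bZ][Y_j:j\in\cJ]/(Y_j^2-u_j:j\in\cJ).
\]
It has size $\Delta^{O(1)}$, and $\Psi(\bz)=0$ since $\theta=0$.
By~\eqref{eq:indep}, this algebra becomes a field after base change to
$\Qb(W)$. Our element is nonzero in that field, because
$T_1,\ldots,T_s$ are algebraically independent on $W$. Hence $\Psi$
does not vanish identically on $W$.

Now consider multiplication by $\Psi$ on the free
$K[T_1,\ldots,T_s]$-module $\cA$. Its matrix in the monomial basis is
found by dividing successively by $G_r,\ldots,G_{s+1}$, so its
characteristic polynomial has size $\Delta^{O(1)}$. Write this
polynomial as $S^e\Xi(S)$, where
$G=\Xi(0)\in K[T_1,\ldots,T_s]$ is nonzero. By the Cayley--Hamilton
theorem, $\Psi^e\Xi(\Psi)$ vanishes on $W$. As $W$ is irreducible, so
does $\Xi(\Psi)$. Evaluating at $\bz$, we find that $G(\bz)=0$.

Finally, substitute $T_i+a_iT_s$ for $T_i$, $i<s$, where the integers
$0\le a_i\le\deg G$ are chosen so that the leading form of $G$ does
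not vanish at $(a_1,\ldots,a_{s-1},1)$. After division by a constant,
$G$ becomes a polynomial $G_s$ which is monic in $T_s$. The
polynomials $G_t$ with $t>s$ remain monic in $T_t$. This gives an
$(s-1,\Delta^{O(1)})$-system, which proves Lemma~\ref{lem:step} and
Proposition~\ref{prop:rank}.

\subsection{Concluding the proof}\label{sec:concl}

Use the trivial decomposition in~\eqref{eq:Rn}, and let $K$ be the
splitting field of $f'$. Choose one point from each merging class of
essential critical points, say $\gamma_1,\ldots,\gamma_r$, so that
$1\le r<d$. Pre-periodic critical points contribute only finitely many
values to $R_n$, and points which merge contribute equal factors for
large $n$. Hence for some $n_0$,
\begin{equation}\label{eq:reduce}
R_n\in\lambda_n\prod_{t=1}^rf^{(n)}(\gamma_t)\cdot K^{*2},
\qquad n\ge n_0,
\end{equation}
where the $\lambda_n$ lie in a finite subset of $K^*$.
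Proposition~\ref{prop:rank} with $\xi_t=f^{(n_0)}(\gamma_t)$ gives
\[
\rk_\QQ(R_1,\ldots,R_N)\ge\rk_K(R_1,\ldots,R_N)\ge\alpha N-O(1),
\]
with $\alpha>0$ depending only on $d$. Theorem~\ref{thm:main} now
follows from Lemma~\ref{lem:sieve}.

\subsection{Proofs of the corollaries}

Let $f=g+c$ be as in Corollary~\ref{cor:shift}. Its critical points
$\gamma$ do not depend on $c$. Extend each place $v$ of $\QQ$ to
$\Qb$. For all $v$ outside a finite set depending only on $g$, the
condition $|c|_v>1$ implies that $|f(\gamma)|_v=|c|_v$ and that
$|f(x)|_v=|x|_v^d$ whenever $|x|_v\ge|c|_v$. At the other places, if
$|c|_v$ is large enough, then $|f(\gamma)|_v\ge|c|_v/2$ and
$|f(x)|_v\ge2|x|_v$ whenever $|x|_v\ge|c|_v/2$. So outside a set of
$c$ of bounded height, which is finite, all critical points escape at
one place. Since $\deg f'$ is odd, at least one of them is essential,
and Theorem~\ref{thm:main} applies.

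In Corollary~\ref{cor:int}, each essential critical point has an
infinite orbit in a discrete subring of $\CC$. Hence all of them
escape at any archimedean place.

\section{Proof of Theorem~\ref{thm:expl}}

\subsection{A single orbit}

In one variable the auxiliary function can be written down
explicitly, as in the classical method of Runge.

\begin{lemma}\label{lem:one}
Let $\xi\in\QQ$ not be pre-periodic, and let $x_n=f^{(n)}(\xi)$. The
sets of integers $I\subseteq[N/2,N]$ for which $\prod_{n\in I}x_n$ is
a square form an $\F_2$-space of dimension $O(1)$.
\end{lemma}

\begin{proof}
Let $\cS$ consist of the real place and the primes dividing $2B$ or a
denominator of $\xi$ or of a coefficient of $f$. The places at which
$\xi$ escapes form a nonempty set $\cS_0\subseteq\cS$. Let $m$ be
large, $x=x_m$ and $k\ge1$. For $I\subseteq\{1,\ldots,k\}$ put
$\phi_I=\prod_{j\in I}\phi_j$. Let $\cR$ be the space of those $I$ for
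which $\deg\phi_I$ is even and $\phi_I(1/x)$ is a square in $\QQ$.
By~\eqref{eq:phi}, the space of relations modulo squares among
$x_{m+1},\ldots,x_{m+k}$ has dimension at most $\dim\cR+2$.

We claim that $\dim\cR\ge\#\cS$ implies $d^m\ll d^k$. The lemma
follows from this on taking $m=\lfloor N/2\rfloor$ and $k=m-C$ with a
large constant $C$.

For $I\in\cR$ and $v\in\cS_0$, the series $\sqrt{\phi_I}$ converges in
$\QQ_v$ at $1/x$ to one of the two rational square roots of
$\phi_I(1/x)$, say $y_{I,v}$. For $v,v'\in\cS_0$, the map
$I\mapsto y_{I,v}/y_{I,v'}$ is a homomorphism $\cR\to\{\pm1\}$. So if
$\dim\cR\ge\#\cS$, there is a nonempty $I\in\cR$ for which $y_{I,v}=y$
does not depend on $v\in\cS_0$. Write $\deg\phi_I=2e$, so that
$1\le e\le d^k$, and $\sqrt{\phi_I}=\sum_ib_iZ^i$. Put
\[
H(X)=X^{2e}\phi_I(1/X),\qquad G(X)=\sum_{i=0}^eb_iX^{e-i},\qquad
\theta=x^ey-G(x).
\]
We have $(x^ey)^2=H(x)$, and $\theta=\sum_{i>e}b_ix^{e-i}$ in $\QQ_v$
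for $v\in\cS_0$. Lemma~\ref{lem:series} therefore gives
\[
|\theta|_v\le
\begin{cases}
\exp(O(e))\,|x|_v^{-1},&v\in\cS_0,\\
\exp(O(e)),&v\in\cS\setminus\cS_0,\\
1,&v\notin\cS.
\end{cases}
\]
If $\theta\ne0$, the product formula and~\eqref{eq:growth} give
$d^m\ll e$. If $\theta=0$, then $x$ is a root of $H-G^2$. This
polynomial is nonzero, since $H$ is nonconstant and squarefree. After
multiplication by $(4B)^{2e}$ it has integer coefficients of modulus
$\exp(O(e))$. Hence $d^m\ll h(x)\ll e$ again, and the claim follows.
\end{proof}

\subsection{Concluding the proof}

In case~(i), the point $\xi$ is not pre-periodic. For large $n$, the
product in~\eqref{eq:reduce} equals $\prod_{j\in\cW}x_{n+j}$ for a
fixed nonempty finite set $\cW$ of nonnegative integers. The
translates of $\cW$ are linearly independent over $\F_2$, as their
largest elements are distinct. Also, the map
$\QQ^*/\QQ^{*2}\to K^*/K^{*2}$ has finite kernel. Thus
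Lemma~\ref{lem:one} gives
\begin{equation}\label{eq:half}
\rk_\QQ(R_1,\ldots,R_N)\ge N/2-O(1).
\end{equation}

In case~(ii), write $f=q_1\circ\cdots\circ q_m$, where $q_i$ is
quadratic with critical point $\gamma_i\in\QQ$. The critical values of
$f$ are the numbers $(q_1\circ\cdots\circ q_i)(\gamma_i)$. One of
them, say $\xi$, is not pre-periodic. Taking the corresponding $q_i$
as $g_2$ in~\eqref{eq:Rn}, we get $R_n=f^{(n-1)}(\xi)$, and
Lemma~\ref{lem:one} again gives~\eqref{eq:half}.

In both cases we finish by applying Lemma~\ref{lem:sieve} with
$\alpha=1/2$.

\section{Proof of Theorem~\ref{thm:fin}}

We examine the point at which the critical orbit modulo $p$ enters
its cycle. A related argument has been used for $X^2-b$ and primes
$p\equiv7\pmod8$ by Ferraguti, Micheli and Schnyder~\cite{FMS}.

Put $x_n=f^{(n)}(c)$, so that $x_0=c$, $x_1=2c$ and $x_2=c^2+2c$. This
sequence is increasing, so~\eqref{eq:MOSclass} holds. For an odd prime
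$p$, the polynomial $f^{(n)}$ is irreducible modulo $p$ if and only if
\begin{equation}\label{eq:JB}
-x_1,x_2,\ldots,x_n\ \text{are all nonsquares in }\F_p,
\end{equation}
see~\cite[Lemma~2.5]{JB} and~\cite[Theorem~2.2]{Jon}.

As $k^2-1$ is not a square, some prime $\ell$ divides it to an odd
power. By induction, $x_n\equiv2c\pmod{c^2}$ for $n\ge1$. Hence
\[
x_n=4(k^2-1)\bigl(1+(k^2-1)w_n\bigr),\qquad w_n\in\Z,
\]
and $\ord_\ell x_n$ is odd. So the character $(-1)^{\ord_\ell}$ of
$\QQ^*/\QQ^{*2}$ equals $-1$ on each of $-x_1,x_2,\ldots,x_n$. By
Kummer theory and the Chebotarev theorem, \eqref{eq:JB} holds for a
set of primes of density at least $2^{-n}$.

Now suppose that $f$ is dynamically irreducible modulo $p$. Since
$f\equiv X^2\pmod2$, the prime $p$ is odd. From~\eqref{eq:JB} and
$-x_1x_2=-(2kc)^2$ we see that $-1$ is a square in $\F_p$. We work in
$\F_p$ from now on.

If $x_0$ is periodic, then $x_j=c$ for some $j\ge2$. This gives
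$x_j=c=-(x_{j-1}-c)^2$, which is a square, contrary to~\eqref{eq:JB}.

Otherwise, let $i\ge0$ be such that $x_{i+1}$ is periodic and $x_i$ is
not. Choose $j\ge2$ with $x_j$ periodic and $f(x_j)=f(x_i)$. Then
$x_j\ne x_i$, so $x_j=2c-x_i$. This excludes $i=0$, and therefore
\[
x_j=2c-f(x_{i-1})=-(x_{i-1}-c)^2.
\]
Again $x_j$ is a square, and this contradiction completes the proof.

\section{Comments}

Open Question~\ref{q:fin} remains open in general, even for $X^2+1$,
and so does the density conjecture of K\"onig~\cite{Kon}.

If $f$ has no essential critical point, the argument leading
to~\eqref{eq:reduce} shows that the discriminants of the iterates lie
in finitely many square classes. So the first hypothesis of
Theorem~\ref{thm:main} is necessary for any approach based on their
quadratic characters.

We expect the second hypothesis to be unnecessary, but we have not
been able to remove it. It is needed for~\eqref{eq:z}, which makes all
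coordinates of $\bz$ small at the same place. The first case left open
is that of two essential orbits which escape only at different
places. There we do not even know that the rank of the $R_n$ is
unbounded.

Finally, the largest possible value $\alpha=1$ in
Lemma~\ref{lem:sieve} gives $\kappa=(1-\sigma)\log2/\log(2d)$, that
is, the bound $Q^{3/4}/\log Q$ for $d=2$ and $\sigma=1/2$.
By~\cite[Lemmas~3.7 and~3.10]{OST}, this value is admissible for
$f\in\mathscr P$ if $0$ is pre-periodic or if the $abc$-conjecture
holds. For general $f\in\mathscr P$ we obtain only $\alpha=1/2$.

\end{document}
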